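\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\D}{D^{1,2}_0(\Omega,\sigma)}
\newcommand{\Ha}{(\mathcal{H}_{\alpha})}
\newcommand{\Hb}{(\mathcal{H}^{\infty}_{\beta})}
\newcommand{\Hg}{(\mathcal{H})}
\newenvironment{pf}[1][Proof]{\par\smallskip\noindent{\bf #1:}\ }{\ $\diamond$\par\medskip}

\begin{document}
\title[Global bifurcation by two midpoints]
{On Global Bifurcation and Convergence for a Degenerate Parabolic
Equation: A Proof by Two Midpoints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
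We give a short proof of the theorem of Karachalios and Zographopoulos
on the global branch of nonnegative stationary states of a parabolic
equation whose diffusion coefficient may vanish or be unbounded.
Evaluating the energy at the arithmetic and at the quadratic mean of
two functions yields one inequality, from which the existence, the
uniqueness and the continuous dependence of the nonnegative minimizer
follow at once. One test function then excludes all other nontrivial
nonnegative solutions. The branch is obtained without degree theory,
approximation of the domain, regularity theory or compactness, for
bounded and unbounded domains together and for every power of the
nonlinearity. We also recover the global attractor, and we identify the
limit of every nonnegative solution.
\end{abstract}
\maketitle

\section{Introduction}
Diffusion in a medium which insulates perfectly at some points, and
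conducts arbitrarily well elsewhere, is described by operators that are
not uniformly elliptic. A basic example, which arises in the modelling
of neutron flux, is the problem
\begin{equation}\label{par}
\begin{gathered}
\partial_t\phi-\mathrm{div}(\sigma(x)\nabla\phi)-\lambda\phi
+|\phi|^{2\gamma}\phi=0,\quad x\in\Omega,\ t>0,\\
\phi(\cdot,0)=\phi_0,\qquad \phi|_{\partial\Omega}=0,
\end{gathered}
\end{equation}
where $\Omega\subseteq\R^N$, $N\geq2$, is open and connected,
$\lambda\in\R$ and $\gamma>0$. Its dynamics were described by
Karachalios and Zographopoulos \cite{KZ}, to whom we refer for the
physical background. They work under the conditions of Caldiroli and
Musina \cite{CM}:\vspace{.2cm}

\noindent$\Ha$\ \ (for bounded $\Omega$)\
$\sigma\in L^1_{\mathrm{loc}}(\Omega)$, and there is $\alpha\in(0,2)$
such that $\liminf_{x\to z}|x-z|^{-\alpha}\sigma(x)>0$ at each
$z\in\overline\Omega$;\vspace{.1cm}

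\noindent$\Hb$\ \ (for unbounded $\Omega$)\ the same holds, and there is
$\beta>2$ such that
$\liminf_{|x|\to\infty}|x|^{-\beta}\sigma(x)>0$.\vspace{.2cm}

\noindent Their phase space is $\D$, the completion of
$C_0^\infty(\Omega)$ in the norm
$\|u\|_\sigma=(\int_\Omega\sigma|\nabla u|^2dx)^{1/2}$, and they require
$\gamma\leq\gamma^*$ for the attractor and $\gamma<\gamma^*$ for the
branch, where
\[
\gamma^*:=\frac{2-\alpha}{2(N-2+\alpha)}.
\]

The purpose of this work is to give a simple proof of their global
bifurcation theorem \cite[Theorem 1.2]{KZ}. We also prove the two
statements on the dynamics which accompany it. Since $\alpha<N$, either
of the above conditions implies the following one, which is {\em our
standing assumption}:\vspace{.2cm}

\noindent$\Hg$\ \ $\sigma>0$ a.e., both $\sigma$ and $1/\sigma$ belong
to $L^1_{\mathrm{loc}}(\Omega)$ and, if $\Omega$ is unbounded,
$|x|^{-2}\sigma(x)\to\infty$ as $|x|\to\infty$.\vspace{.2cm}

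\noindent We set $p:=2\gamma+2>2$, we write $\|\cdot\|_q$ for the norm
of $L^q(\Omega)$, and we let $X$ be the completion of
$C_0^\infty(\Omega)$ in the norm $\|u\|_X=\|u\|_\sigma+\|u\|_p$.
{\em Under the hypotheses of \cite{KZ} one has $X=\D$}, with equivalent
norms (Lemma \ref{emb} (iii)). The energy and the threshold value of the
parameter are
\begin{equation}\label{energy}
\J_\lambda(u):=\frac12\|u\|_\sigma^2-\frac\lambda2\|u\|_2^2
+\frac1p\|u\|_p^p,\qquad
\lambda_1:=\inf_{0\neq\varphi\in C_0^\infty(\Omega)}
\frac{\|\varphi\|_\sigma^2}{\|\varphi\|_2^2}.
\end{equation}
The result of Section 3, which contains \cite[Theorem 1.1]{KZ}, reads as
follows.

\begin{theorem}\label{main1}
Assume $\Hg$ and let $\gamma>0$, $\lambda\in\R$. Then (\ref{par})
generates a semiflow $\mathcal S(t)$ on $X$ with a connected global
attractor, and the set $\mathcal E$ of equilibria is bounded. For every
$\phi_0\in X$, the limit set $\omega(\phi_0)$ is a connected subset of
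$\mathcal E$ on which $\J_\lambda$ is constant. When $\mathcal E$ is
totally disconnected, every solution converges in $X$ to an equilibrium.
\end{theorem}

The equilibria are the solutions of
\begin{equation}\label{ell}
-\mathrm{div}(\sigma(x)\nabla u)=\lambda u-|u|^{2\gamma}u
\ \mbox{ in }\Omega,\qquad u|_{\partial\Omega}=0,
\end{equation}
whose linearization at zero is
\begin{equation}\label{lin}
-\mathrm{div}(\sigma(x)\nabla u)=\lambda u
\ \mbox{ in }\Omega,\qquad u|_{\partial\Omega}=0.
\end{equation}
The main theorem is proved in Section 4, which does not depend on
Section 3.

\begin{theorem}\label{main2}
Assume $\Hg$ and let $\gamma>0$.

(i) For $\lambda\leq\lambda_1$, the only solution of (\ref{ell}) in $X$
is $u_\lambda:=0$. For $\lambda>\lambda_1$ there is exactly one
nontrivial nonnegative solution $u_\lambda\in X$. It is positive a.e.\
and it minimizes $\J_\lambda$.

(ii) The map $\lambda\mapsto u_\lambda$ is locally H\"older continuous
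from $\R$ to $X$. Hence
\[
C_{\lambda_1}:=\{(\lambda,u_\lambda):\lambda\geq\lambda_1\}
\]
is an unbounded curve of nonnegative solutions, which bifurcates from
$(\lambda_1,0)$ and lies to the right of $\lambda_1$.

(iii) Let $\Ha$ or $\Hb$ hold, and let $\gamma<2\gamma^*$. Then $X=\D$
and $\lambda_1$ is the positive principal eigenvalue of (\ref{lin}). In
the closure of the set of all nontrivial solutions $(\lambda,u)$ of
(\ref{ell}), the connected component of $(\lambda_1,0)$ consists exactly
of $C_{\lambda_1}$ and its reflection under $u\mapsto-u$.
\end{theorem}

Part (iii) says that our curve is the nonnegative half of the maximal
continuum in the sense of Rabinowitz \cite{Ra}; the other half is forced
by the oddness of the equation. Thus Theorem \ref{main2} contains
\cite[Theorem 1.2]{KZ}.

The proof in \cite{KZ} starts from the Rabinowitz alternative. Harnack's
inequality is not available for (\ref{ell}), so the sign along the
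continuum is controlled on domains from which the zeroes of $\sigma$
have been cut out. One then passes to the limit in the continua, and
does so a second time if $\Omega$ is unbounded. This calls for
$L^\infty$ bounds, interior regularity, convergence of eigenpairs and,
for uniqueness, a comparison principle.

The closest alternative is the variational method of Brezis and Oswald
\cite{BO} (see also \cite{DS}). It was developed for smooth bounded
domains, with existence by compactness and uniqueness by regularity and
the Hopf lemma. Arendt and Daners \cite{AD1} treat the logistic equation
without boundary regularity, by sub- and supersolutions, Krein--Rutman
theory and Kato's inequality. They assume a bounded domain and an
irreducible semigroup which maps into bounded continuous functions.
Klimsiak \cite{Kl} treats sublinear equations for operators whose
resolvent is assumed to be compact and positivity improving.

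Our argument imitates instead the proof of the projection theorem in a
Hilbert space. Although $\J_\lambda$ is not convex for
$\lambda>\lambda_1$, {\em its nonnegative minimizing sequences are
Cauchy sequences}. To see this we use two midpoints of $u$ and $v$. The
quadratic mean cancels the term containing $\lambda$ and controls
$\|u-v\|_p$. The arithmetic mean then controls $\|u-v\|_\sigma$. The
resulting inequality (Lemma \ref{mid}) gives the existence, uniqueness
and continuity of the nonnegative minimizer, and bifurcation is just
continuity at $\lambda_1$. A single test function (Lemma \ref{pic})
shows that every nontrivial nonnegative solution is that minimizer.
Parts (i) and (ii) need no compactness theorem, no Sobolev inequality
and no eigenfunction; these enter only in part (iii).

The ingredients are classical. The convexity of the Dirichlet integral
as a function of $u^2$ goes back to Benguria, Brezis and Lieb
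\cite{BBL}, and it is a standard tool for uniqueness \cite{BF,BFMST}.
Bounds for the distance to a ground state in terms of the excess of
energy are found in \cite{CCM}. The test function of Lemma \ref{pic} is
that of Picone's identity \cite{AH}, which is applied in \cite{KZ} to
the linear problem, and the logarithmic argument for positivity is the
one used by Brezis and Ponce \cite{BP}. What we add is the use of the
two midpoints to construct the whole branch, and the observation that
this requires only $\Hg$.

In Section 5 we combine the two theorems. The outcome extends
\cite[Corollary 1.3]{KZ} to unbounded domains and specifies the limit.

\begin{corollary}\label{conv}
Assume $\Hg$ and let $\gamma>0$, $\lambda\in\R$. If $0\leq\phi_0\in X$
and $\phi_0\not\equiv0$, then $\mathcal S(t)\phi_0\to u_\lambda$ in $X$
as $t\to\infty$.
\end{corollary}

The methods of Sections 3 and 5 are standard. For attractors of such
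equations under more general growth or degeneracy conditions than those
of \cite{KZ}, we refer to \cite{AnH,LM}. For convergence in the logistic
equation by order methods, we refer to \cite{AD2}.

\section{Preliminaries}
{\bf The energy space.}\ \
We write $(u,v)_\sigma=\int_\Omega\sigma\nabla u\cdot\nabla v\,dx$ and
$u^\pm=\max\{\pm u,0\}$. On every ball $B\Subset\Omega$, the
Cauchy--Schwarz inequality gives
\begin{equation}\label{w11}
\int_B|\nabla u|\,dx\leq\Big(\int_B\sigma^{-1}dx\Big)^{1/2}
\Big(\int_B\sigma|\nabla u|^2dx\Big)^{1/2}.
\end{equation}
Hence $X\subset W^{1,1}_{\mathrm{loc}}(\Omega)$, and the usual chain
rule is available. The map $u\mapsto(u,\sqrt\sigma\,\nabla u)$
identifies $X$ with a closed subspace of $L^p\times(L^2)^N$, so $X$ is
reflexive.

Since $\sigma\in L^1_{\mathrm{loc}}(\Omega)$, mollification and
dominated convergence show that $X$ contains the Lipschitz functions
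with compact support in $\Omega$. Let $u_n\in C_0^\infty(\Omega)$ tend
to $u$ in $X$ and a.e. As $\nabla u=0$ a.e.\ on $\{u=0\}$, dominated
convergence gives $u_n^\pm\to u^\pm$ in $X$. Thus $u^\pm,|u|\in X$, and
every nonnegative $u\in X$ is a limit of nonnegative Lipschitz functions
with compact support. The same approximation shows that
$\varphi^2/(u+\varepsilon)\in X$ whenever $0\leq u\in X$,
$\varphi\in C_0^\infty(\Omega)$ and $\varepsilon>0$.

The next lemma replaces the embedding theorems of \cite{CM}. Only its
first part is needed for Theorem \ref{main2} (i)--(ii).

\begin{lemma}\label{emb}
(i) For every $\varepsilon>0$ there is $C_\varepsilon$ such that
\[
\|u\|_2^2\leq\varepsilon\|u\|_\sigma^2+C_\varepsilon\|u\|_p^2
\quad\mbox{for all }u\in X.
\]

(ii) The embedding $X\subset L^2(\Omega)$ is compact.

(iii) If $\Ha$ or $\Hb$ holds and $\gamma<2\gamma^*$, then $X=\D$ with
equivalent norms. Moreover, $\lambda_1$ is positive, it is the least
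eigenvalue of (\ref{lin}), and it has a nonnegative eigenfunction.
\end{lemma}
\begin{pf}
(i) Let $u\in C_0^\infty(\Omega)$. By the divergence theorem,
$\int_{|x|>R}\mathrm{div}(xu^2)\,dx\leq0$, so that
$N\int_{|x|>R}u^2dx\leq2\int_{|x|>R}|u|\,|x|\,|\nabla u|\,dx$. By the
Cauchy--Schwarz inequality and $\Hg$, for $R=R(\varepsilon)$ large we
get Hardy's estimate
\begin{equation}\label{tail}
\int_{|x|>R}u^2dx\leq\frac4{N^2}\int_{|x|>R}|x|^2|\nabla u|^2dx
\leq\varepsilon\|u\|_\sigma^2.
\end{equation}
On $\{|x|\leq R\}$ we use H\"older's inequality. Both estimates extend
to $X$ by density.

(ii) By (\ref{w11}) and Rellich's theorem in $W^{1,1}(B)$, a bounded
sequence in $X$ has a subsequence which converges a.e. Being bounded in
$L^p$ with $p>2$, it converges in $L^2(\Omega\cap\{|x|\leq R\})$ for
every $R$. The tails are uniformly small by (\ref{tail}).

(iii) Define $q$ and $s$ by $\frac1q=\frac1p+\frac1N=\frac12+\frac1s$.
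The condition $0<\gamma<2\gamma^*$ says precisely that $N<s<2N/\alpha$;
in particular $1<q<2$. We have $\sigma^{-s/2}\leq C|x-z|^{-\alpha s/2}$
near each $z\in\overline\Omega$, and $\sigma^{-s/2}\leq C|x|^{-s}$ near
infinity. Thus $\sigma^{-1/2}\in L^s(\Omega)$, and the inequalities of
Sobolev and H\"older give
\[
\|u\|_p\leq C\|\nabla u\|_q\leq C\|\sigma^{-1/2}\|_s\|u\|_\sigma,
\qquad u\in C_0^\infty(\Omega).
\]
So the norms are equivalent. By (ii), the infimum in (\ref{energy}) is
then attained at some $e\in X$, and also at $|e|$. The remaining claims
follow.
\end{pf}

{\bf Formulation of the problems.}\ \
From now on, constants are uniform for $\lambda$ in a bounded set. Lemma
\ref{emb} (i) gives
\begin{equation}\label{coer}
\|u\|_\sigma^2-\lambda\|u\|_2^2\geq\tfrac12\|u\|_\sigma^2-C\|u\|_p^2,
\qquad u\in X.
\end{equation}
Since $p>2$, the $C^1$ functional $\J_\lambda$ is coercive on $X$,
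uniformly for bounded $\lambda$, and $m_\lambda:=\inf_X\J_\lambda$ is
finite.

\begin{definition}
A solution of (\ref{ell}) is a critical point $u\in X$ of $\J_\lambda$:
\begin{equation}\label{weak}
(u,v)_\sigma=\int_\Omega(\lambda-|u|^{p-2})uv\,dx
\quad\mbox{for all }v\in X.
\end{equation}
A solution of (\ref{par}) is a function
$\phi\in C([0,\infty);X)\cap H^1_{\mathrm{loc}}([0,\infty);L^2(\Omega))$
with $\phi(0)=\phi_0$ such that, for a.e.\ $t$,
\begin{equation}\label{weakpar}
\int_\Omega\phi'v\,dx+(\phi,v)_\sigma
=\int_\Omega(\lambda-|\phi|^{p-2})\phi v\,dx\quad\mbox{for all }v\in X.
\end{equation}
\end{definition}

In the setting of \cite{KZ}, expansion in the eigenfunctions of
(\ref{lin}) shows that (\ref{weakpar}) is equivalent to the variation of
constants formula used there. Taking $v=u$ in (\ref{weak}), we see that
every solution of (\ref{ell}) satisfies
\begin{equation}\label{neh}
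\|u\|_\sigma^2+\|u\|_p^p=\lambda\|u\|_2^2,\qquad
\J_\lambda(u)=\Big(\frac1p-\frac12\Big)\|u\|_p^p\leq0.
\end{equation}
By coercivity, {\em the solutions of (\ref{ell}) are bounded in $X$ for
bounded $\lambda$}.

We close this section with two general results, which are used only for
the parabolic problem.

\begin{theorem}\label{brezis}
{\rm(\cite[Theorem 3.6 and Proposition 3.12]{Br})}\ Let $H$ be a Hilbert
space, let $\Phi:H\to[0,\infty]$ be convex and lower semicontinuous, and
let $\lambda\in\R$, $\Phi(\phi_0)<\infty$. There is a unique
$\phi\in H^1_{\mathrm{loc}}([0,\infty);H)$ with $\phi(0)=\phi_0$ and
$\lambda\phi-\phi'\in\partial\Phi(\phi)$ for a.e.\ $t$. The quantity
$\Phi(\phi(t))-\frac\lambda2\|\phi(t)\|_H^2+\int_0^t\|\phi'\|_H^2ds$
does not depend on $t\geq0$.
\end{theorem}

A {\em semiflow} is a semigroup of continuous maps $\mathcal S(t)$,
$t\geq0$, with continuous trajectories. It is {\em asymptotically
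compact} if $\mathcal S(t_n)\phi_n$ has a convergent subsequence
whenever $(\phi_n)$ is bounded and $t_n\to\infty$. A {\em Lyapunov
functional} is a continuous functional which is nonincreasing along
trajectories and is constant only along stationary ones. A {\em global
attractor} is a compact invariant set which attracts every bounded set.

\begin{theorem}\label{ball}
{\rm(\cite[Theorem 2.7]{Ba}, \cite[Section 3.8]{Hale})}\ Suppose that a
semiflow on a Banach space is asymptotically compact, has a Lyapunov
functional $\J$, and has a bounded set $\mathcal E$ of equilibria. Then
it has a connected global attractor. Every trajectory approaches its
$\omega$-limit set, which is a nonempty compact connected subset of
$\mathcal E$ on which $\J$ is constant.
\end{theorem}

\section{Global Attractor in the Energy Space}
\begin{proposition}\label{flow}
For every $\phi_0\in X$, problem (\ref{par}) has a unique solution
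$\phi(t)=\mathcal S(t)\phi_0$, and
\begin{equation}\label{diss}
\J_\lambda(\phi(t))+\int_0^t\|\phi'\|_2^2\,ds=\J_\lambda(\phi_0),
\qquad t\geq0.
\end{equation}
For $t>0$, the map $\mathcal S(t):X\to X$ is continuous and sends
bounded sets to precompact sets.
\end{proposition}
\begin{pf}
Let $\Phi(u)=\frac12\|u\|_\sigma^2+\frac1p\|u\|_p^p$ on $X$, and
$\Phi=\infty$ on $L^2(\Omega)\setminus X$. This functional is convex.
Its sublevel sets are weakly compact in $X$, hence closed in
$L^2(\Omega)$. Since $\Phi$ is differentiable on $X$, the inclusion
$\lambda\phi-\phi'\in\partial\Phi(\phi)$ is the same as (\ref{weakpar}).
Theorem \ref{brezis} gives a unique $\phi$, together with (\ref{diss}).
In particular $\Phi(\phi(t))$ is continuous, so $\phi$ is locally
bounded, and therefore weakly continuous, in $X$. The two terms of
$\Phi(\phi(t))$ are lower semicontinuous in $t$ and have a continuous
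sum, so each is continuous. By the uniform convexity of $L^2$ and $L^p$,
we get $\phi\in C([0,\infty);X)$.

Let $\psi$ be a second solution and $w=\phi-\psi$. We subtract the
equations, test with $w$, and use
$(|a|^{p-2}a-|b|^{p-2}b)(a-b)\geq2^{2-p}|a-b|^p$. For a.e.\ $t$,
\begin{equation}\label{diff}
\int_\Omega w'w\,dx+\|w\|_\sigma^2+2^{2-p}\|w\|_p^p\leq\lambda\|w\|_2^2.
\end{equation}
Hence $\|w(t)\|_2\leq e^{|\lambda|t}\|w(s)\|_2$ for $0\leq s\leq t$.
Choosing $\psi=\phi(\cdot+h)$ and letting $h\downarrow0$, we get
$\|\phi'(t)\|_2\leq e^{|\lambda|t}\|\phi'(s)\|_2$ at points of
differentiability $s\leq t$. By (\ref{diss}),
\[
t\|\phi'(t)\|_2^2\leq e^{2|\lambda|t}\big(\J_\lambda(\phi_0)-m_\lambda\big).
\]
We insert these bounds in (\ref{diff}). For $\phi_0,\psi_0$ in a bounded
set $\mathcal B\subset X$, we obtain
\[
\|w(t)\|_\sigma^2+\|w(t)\|_p^p\leq
C_{\mathcal B}\,(1+t^{-1/2})\,e^{2|\lambda|t}\,\|\phi_0-\psi_0\|_2
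\]
for a.e.\ $t>0$, and by continuity for all $t>0$. So $\mathcal S(t)$ is
uniformly continuous from $\mathcal B$, with the $L^2$ metric, into $X$.
By Lemma \ref{emb} (ii), $\mathcal B$ is precompact in that metric.
\end{pf}

\begin{pf}[Proof of Theorem \ref{main1}]
By (\ref{diss}), $\J_\lambda$ is a Lyapunov functional. It is coercive
and bounded on bounded sets, so orbits of bounded sets are bounded.
Asymptotic compactness follows on writing
$\mathcal S(t_n)=\mathcal S(1)\mathcal S(t_n-1)$. The set $\mathcal E$
is bounded by (\ref{neh}), and Theorem \ref{ball} applies. If
$\mathcal E$ is totally disconnected, each $\omega$-limit set is a
single point.
\end{pf}

\section{The Global Branch of Stationary States}
{\bf A. Two midpoints.}\ \
We shall use the elementary inequality
\begin{equation}\label{scalar}
a^p+b^p-2\Big(\frac{a^2+b^2}2\Big)^{p/2}\geq c_p|a-b|^p,
\qquad a,b\geq0,
\end{equation}
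where $c_p>0$. By symmetry and homogeneity, it suffices to check it for
$a=1$ and $b\in[0,1]$. The left side $g(b)$ is positive for $b<1$,
because $t^{p/2}$ is strictly convex. Also $g(1)=g'(1)=0$ and
$g''(1)=p(p-2)/2>0$. Hence $g(b)\geq c_p(1-b)^2\geq c_p(1-b)^p$.

\begin{lemma}\label{mid}
Let $u,v\in X$ be nonnegative and set
$\delta=\J_\lambda(u)+\J_\lambda(v)-2m_\lambda$. Then
\[
\|u-v\|_X\leq C\big(\delta^{1/2}+\delta^{1/p}\big),
\]
where $C$ is independent of $u,v$ and is uniform for bounded $\lambda$.
\end{lemma}
\begin{pf}
By density we may assume that $u$ and $v$ are Lipschitz with compact
support. Then so is $w=\sqrt{(u^2+v^2)/2}$. From
$2w\nabla w=u\nabla u+v\nabla v$ and the Cauchy--Schwarz inequality, we
get $2|\nabla w|^2\leq|\nabla u|^2+|\nabla v|^2$ a.e. Since
$2\|w\|_2^2=\|u\|_2^2+\|v\|_2^2$, inequality (\ref{scalar}) gives
\[
\delta\geq\J_\lambda(u)+\J_\lambda(v)-2\J_\lambda(w)
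\geq\frac1p\int_\Omega(u^p+v^p-2w^p)\,dx\geq\frac{c_p}p\|u-v\|_p^p.
\]
On the other hand, the parallelogram law, the convexity of
$\|\cdot\|_p^p$ and (\ref{coer}) give
\begin{align*}
\delta\geq\J_\lambda(u)+\J_\lambda(v)-2\J_\lambda\Big(\frac{u+v}2\Big)
&\geq\frac14\big(\|u-v\|_\sigma^2-\lambda\|u-v\|_2^2\big)\\
&\geq\frac18\|u-v\|_\sigma^2-C\|u-v\|_p^2.
\end{align*}
Thus $\|u-v\|_p\leq C\delta^{1/p}$ and
$\|u-v\|_\sigma^2\leq8\delta+C\delta^{2/p}$.
\end{pf}

{\bf B. One test function.}\ \
The following lemma takes the place of both Harnack's inequality and the
comparison principle.

\begin{lemma}\label{pic}
Let $0\leq u\in X$, $u\not\equiv0$, and
$W\in L^1_{\mathrm{loc}}(\Omega)$. Suppose that
$(u,v)_\sigma=\int_\Omega Wuv\,dx$ for all $v\in X$. Then $u>0$ a.e.,
and
\[
\int_\Omega W\varphi^2dx\leq\|\varphi\|_\sigma^2
\quad\mbox{for all }\varphi\in C_0^\infty(\Omega).
\]
\end{lemma}
\begin{pf}
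Put $v=\varphi^2/(u+\varepsilon)$ and
$\ell_\varepsilon=\log(u+\varepsilon)$. Then
$\nabla u\cdot\nabla v=|\nabla\varphi|^2
-|\nabla\varphi-\varphi\nabla\ell_\varepsilon|^2$, so that
\begin{equation}\label{picone}
\int_\Omega\sigma|\nabla\varphi-\varphi\nabla\ell_\varepsilon|^2dx
=\|\varphi\|_\sigma^2-\int_\Omega W\frac u{u+\varepsilon}\varphi^2dx.
\end{equation}
The right side is bounded independently of $\varepsilon$. Take a ball
$B\Subset\Omega$ and choose $\varphi=1$ on $B$. Poincar\'e's inequality
in $W^{1,1}(B)$, (\ref{w11}) and (\ref{picone}) give
\[
\int_B\int_B|\ell_\varepsilon(x)-\ell_\varepsilon(y)|\,dx\,dy
\leq C\int_B|\nabla\ell_\varepsilon|\,dx\leq C',
\]
with $C'$ independent of $\varepsilon$. If $u(x)>0=u(y)$, the integrand
on the left tends to infinity as $\varepsilon\to0$. By Fatou's lemma,
either $u>0$ a.e.\ in $B$ or $u=0$ a.e.\ in $B$. Since $\Omega$ is
connected and $u\not\equiv0$, the first alternative holds for every $B$.
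Finally, the right side of (\ref{picone}) is nonnegative, and we let
$\varepsilon\to0$ in it by dominated convergence.
\end{pf}

{\bf C. Construction and properties of the branch.}

\begin{pf}[Proof of Theorem \ref{main2} (i)]
Since $\J_\lambda(|u|)=\J_\lambda(u)$, there is a nonnegative minimizing
sequence. By Lemma \ref{mid} it is a Cauchy sequence, and its limit
$u_\lambda$ is the only nonnegative minimizer of $\J_\lambda$. In
particular $u_\lambda$ solves (\ref{ell}).

If $\lambda\leq\lambda_1$, the first identity in (\ref{neh}) shows that
every solution is zero. If $\lambda>\lambda_1$, choose $\varphi$ with
$\|\varphi\|_\sigma^2<\lambda\|\varphi\|_2^2$. Then
$\J_\lambda(t\varphi)<0$ for small $t>0$, so $u_\lambda\not\equiv0$.

Now let $u$ be any nontrivial nonnegative solution. Lemma \ref{pic},
with $W=\lambda-u^{p-2}$, shows that $u>0$ a.e.\ and that, for every
$\varphi\in C_0^\infty(\Omega)$,
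\[
\J_\lambda(\varphi)\geq
\int_\Omega\Big(\frac1p|\varphi|^p-\frac12u^{p-2}\varphi^2\Big)dx
\geq\Big(\frac1p-\frac12\Big)\int_\Omega u^pdx=\J_\lambda(u).
\]
Here we used that the integrand is smallest when $|\varphi|=u$, and then
(\ref{neh}). By density $u$ is a minimizer, so $u=u_\lambda$.
\end{pf}

\begin{pf}[Proof of Theorem \ref{main2} (ii)]
Let $\lambda,\mu$ lie in a bounded interval, so that $u_\lambda,u_\mu$
are bounded in $X$. Since $\J_\mu(u_\mu)\leq\J_\mu(u_\lambda)$,
\begin{align*}
\J_\lambda(u_\mu)-m_\lambda
&\leq\J_\lambda(u_\mu)-\J_\mu(u_\mu)
+\J_\mu(u_\lambda)-\J_\lambda(u_\lambda)\\
&=\frac{\lambda-\mu}2\big(\|u_\lambda\|_2^2-\|u_\mu\|_2^2\big)
\leq C|\lambda-\mu|.
\end{align*}
Lemma \ref{mid} gives $\|u_\lambda-u_\mu\|_X\leq C|\lambda-\mu|^{1/p}$.
In particular, $u_\lambda\to u_{\lambda_1}=0$ as
$\lambda\downarrow\lambda_1$.
\end{pf}

\begin{pf}[Proof of Theorem \ref{main2} (iii)]
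The claims on $X$ and $\lambda_1$ are Lemma \ref{emb} (iii). The set
$K=\{(\lambda,\pm u_\lambda):\lambda\geq\lambda_1\}$ is connected, and
by (i) and (ii) it is the closure of the set of nontrivial solutions of
one sign. It suffices to show that no point of $K$ is a limit of
sign-changing solutions, for then $K$ is both open and closed in the
closure of the set of all nontrivial solutions.

Suppose that sign-changing solutions $(\mu_n,v_n)$ converge to a point
of $K$. By symmetry we may take it to be $(\lambda,u_\lambda)$. Set
$g_n=v_n^+/\|v_n^+\|_2$ and $h_n=v_n^-/\|v_n^-\|_2$. Testing
(\ref{weak}) with $v_n^\pm$ gives $\|g_n\|_\sigma^2\leq\mu_n$ and
$\|h_n\|_\sigma^2\leq\mu_n$. By Lemma \ref{emb} (ii)--(iii), along a
subsequence $g_n\to g$ and $h_n\to h$ weakly in $X$, strongly in
$L^2(\Omega)$ and a.e., while $v_n\to u_\lambda$ a.e. Since
$h_ng_n=h_nv_n^+=0$, we have
\[
\|g\|_2=\|h\|_2=1,\qquad hg=hu_\lambda=0\ \mbox{ a.e.}
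\]
If $\lambda>\lambda_1$, then $u_\lambda>0$ a.e. If $\lambda=\lambda_1$,
then $g\geq0$ minimizes the quotient in (\ref{energy}), so $g>0$ a.e.\
by Lemma \ref{pic} with $W=\lambda_1$. In both cases $h=0$, which is a
contradiction.
\end{pf}

\section{Convergence to the Nonnegative Equilibrium, in Bounded and
Unbounded Domains}
\begin{proposition}\label{order}
If $\phi_0,\psi_0\in X$ and $\psi_0\leq\phi_0$, then
$\mathcal S(t)\psi_0\leq\mathcal S(t)\phi_0$ for all $t\geq0$.
\end{proposition}
\begin{pf}
Let $w=\mathcal S(t)\psi_0-\mathcal S(t)\phi_0$. Subtracting the
equations and testing with $w^+$, we get
$\frac12\frac d{dt}\|w^+\|_2^2\leq\lambda\|w^+\|_2^2$. Since $w^+(0)=0$,
Gronwall's lemma gives $w^+=0$.
\end{pf}

\begin{pf}[Proof of Corollary \ref{conv}]
By Proposition \ref{order}, $\phi(t)=\mathcal S(t)\phi_0$ is
nonnegative. By Theorems \ref{main1} and \ref{main2}, $\omega(\phi_0)$
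is a connected subset of $\{0,u_\lambda\}$, so $\phi(t)$ converges in
$X$ to $0$ or to $u_\lambda$. It remains to exclude the limit $0$ when
$\lambda>\lambda_1$.

Let $\psi_0=\min\{\phi_0,u_\lambda\}$ and $\psi(t)=\mathcal S(t)\psi_0$.
Proposition \ref{order} gives $0\leq\psi\leq\min\{\phi,u_\lambda\}$. We
test the equation of $\psi$ with $u_\lambda$, and that of $u_\lambda$
with $\psi$, to obtain
\[
\frac d{dt}\int_\Omega\psi u_\lambda\,dx
=\int_\Omega\big(u_\lambda^{p-2}-\psi^{p-2}\big)\psi u_\lambda\,dx\geq0.
\]
Hence $\int_\Omega\phi(t)u_\lambda\,dx\geq\int_\Omega\psi_0u_\lambda\,dx$
for all $t$. The last integral is positive, since $u_\lambda>0$ a.e.\
and $\phi_0\not\equiv0$.
\end{pf}

\begin{remark}
(Stronger degeneracy)\ The local integrability of $1/\sigma$ was used
only through (\ref{w11}). Suppose merely that
$1/\sigma\in L^1_{\mathrm{loc}}(\Omega\setminus Z)$ for a finite set
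$Z$. Then all the balls $B$ may be taken in $\Omega\setminus Z$, which
is connected and has full measure, and the proofs are unchanged. Thus
Theorem \ref{main1}, Theorem \ref{main2} (i)--(ii) and Corollary
\ref{conv} hold in $X$ for $\sigma(x)=|x|^a$ on a bounded domain, for
every $a>0$. This includes cases of the kind raised in
\cite[Remark 5.5]{KZ}, where $\D$ is not compactly embedded in
$L^2(\Omega)$. There $\lambda_1$ need not be an eigenvalue, and we do
not claim part (iii). For the bifurcation phenomena which occur at
$a=2$, see \cite{ES}.
\end{remark}

\end{document}
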